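\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[breaklinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ntsc}{\textbf{NTSC}}
\newcommand{\wntsc}{\textbf{weak-NTSC}}
\DeclareMathOperator{\tr}{tr}

\title{Finding $k$ in $k$-means with the optimal separation exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Bhattacharyya, Kannan and Kumar showed that the number of clusters $k$ can be computed from the data in polynomial time under two assumptions. The first is that no cluster has a tight sub-cluster along any line (\ntsc). The second is that the cluster means are $\Omega(w_0^{-11})$ times the largest standard deviation apart, where $w_0$ is the minimum cluster weight. We determine the correct exponent. Under \ntsc, a separation of order $w_0^{-1}/\sqrt{\log(1/w_0)}$ suffices, and this is optimal up to one factor of $\log(1/w_0)$. Under \wntsc, which does not look at projections, a separation of order $w_0^{-3/2}$ suffices, and this is optimal up to a constant. Both bounds are attained by a deterministic polynomial time algorithm which is not given $w_0$, and each pair of clusters has to be separated only relative to its own two standard deviations. The lower bounds hold against algorithms which are given $w_0$ and unlimited time.

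\section{Introduction}

Let $P$ be a set of $n$ points in $\R^d$ with an unknown Ground Truth (GT) partition $C_1,\dots,C_k$, in which every cluster has at least $w_0n$ points. For a set $S$, let $\mu(S)$ be its mean, $\sigma_v(S)$ its standard deviation along the unit vector $v$, and $\sigma(S)=\max_v\sigma_v(S)$. Write $\mu_i=\mu(C_i)$ and $\sigma_i=\sigma(C_i)$. The GT has \emph{weak separation} $\gamma$ if $|\mu_i-\mu_j|>\gamma(\sigma_i+\sigma_j)$ for all $i\ne j$. It has \emph{strong separation} $\gamma$ if these distances are at least $\gamma\max_l\sigma_l$.

Separation by itself does not determine $k$, since the one-cluster partition is always separated. Bhattacharyya, Kannan and Kumar~\cite{BKK20} therefore also require that every large subset $T$ of a cluster $C$ has $\sigma(T)=\Omega(|T|\sigma(C)/|C|)$. This condition is \wntsc. The same requirement for every $\sigma_v$ is \ntsc. Their main theorem finds $k$ in polynomial time under \ntsc{} and strong separation $\Omega(w_0^{-11})$. Under \wntsc{} their polynomial time algorithm must be given $w_0$, and under weak separation their procedure takes exponential time. Two questions arise.
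\begin{itemize}
\item How much separation is needed for the data to determine $k$?
\item Is more separation needed to find $k$ in polynomial time, without knowing $w_0$?
\end{itemize}
Our answers involve the two functions
\[
f_1(u)=\frac1{u^{3/2}},\qquad f_2(u)=\frac1{u\sqrt{\ln(e/u)}}\qquad(0<u\le1).
\]
Let $K=10^8$; we make no attempt to optimize constants. Call the GT \emph{$f$-admissible} if $w_0n\ge\sqrt n\log n$, it has weak separation $Kf(w_0)$, and
\[
\text{either $f=f_1$ and it satisfies \wntsc,}\quad\text{or $f=f_2$ and it satisfies \ntsc.}
\]
We begin with a description of $k$ in terms of the data alone. Informally, a \emph{certificate} is a family of fractional subsets of $P$ of total mass $n$, each of mass at least $un$, which have weak separation of order $f(u)$. Here $u$ is a parameter of the certificate and need not be related to $w_0$ (see Definition~\ref{def:cert}).

\begin{theorem}\label{thm:def}
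If the GT is $f$-admissible, then $k$ is the largest size of a certificate.
\end{theorem}

\subsection{Our Contributions}
\begin{itemize}
\item \emph{The threshold under \wntsc.} The separation needed to find $k$ is $\Theta(w_0^{-3/2})$. Up to a constant it is the same for weak and strong separation, for known and unknown $w_0$, and for polynomial and unlimited time.
\item \emph{The exponent under \ntsc.} The exponent $11$ in the main theorem of~\cite{BKK20} can be replaced by $1$, and by nothing smaller. In this case we do not determine the threshold up to a constant: it lies between the orders $w_0^{-1}\log^{-3/2}(1/w_0)$ and $w_0^{-1}\log^{-1/2}(1/w_0)$.
\item \emph{Smaller clusters.} We need $w_0\ge\log n/\sqrt n$, where~\cite{BKK20} needs $w_0\ge(100/n)^{1/5}$. A cluster may thus be only a constant factor larger than the smallest subsets constrained by \ntsc.
\item \emph{The clustering.} The algorithm also recovers each cluster up to a small fraction of its points.
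\end{itemize}

\subsection{Statement of Results and Our Techniques}

\begin{theorem}\label{thm:main}
For each $f\in\{f_1,f_2\}$ there is a deterministic polynomial time algorithm, whose only input is $P$, which outputs $k$ whenever the GT is $f$-admissible. It also outputs a partition $V_1,\dots,V_k$ of $P$ such that, after relabeling,
\[
|V_i\triangle C_i|\le\frac{72\,|C_i|}{w_0K^2f(w_0)^2}\qquad\text{for all } i.
\]
\end{theorem}

\begin{theorem}\label{thm:lower}
Let $N$ be a sufficiently large integer and $w_0=1/(N+1)$. In each of the two cases
\[
\text{(a) \wntsc{} and } \gamma=w_0^{-3/2},\qquad
\text{(b) \ntsc{} and } \gamma=\frac1{500\,w_0\ln^{3/2}(1/w_0)},
\]
there are arbitrarily large point sets with one partition into $2$ clusters and another into $N+1$ clusters, such that the following holds. Each partition satisfies the stated tightness condition, has minimum weight exactly $w_0$, and has its means more than $2\gamma\max_l\sigma_l$ apart.
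\end{theorem}

The exponent $3/2$ has a simple explanation. Suppose that a cluster with $\sigma=1$ is broken into parts of weight $u$. By \wntsc{} each part has $\sigma=\Omega(u)$, and by Chebyshev's inequality its mean is within $u^{-1/2}$ of the cluster mean. So the parts have separation $O(u^{-3/2})$. Under \ntsc{} more is true. In the span of the top $r$ eigenvectors of the covariance matrix, some direction projects the means of $r$ parts to a single point. This forces the $r$-th eigenvalue to decay like $r^{-2}$. The means of the parts are then close to a low-dimensional ellipsoid, and a volume argument applies.

\medskip\noindent
\textbf{From Theorem~\ref{thm:def} to an algorithm.}
Since no certificate has more than $k$ members, we never have to test a tightness condition, and a wrong guess of $w_0$ does no harm. It is enough to find a certificate of size $k$ when the guess is right. We first compute a list of rough centers by spectral filtering. We sharpen each center by a sequence of convex programs, which passes from a Ky Fan norm of order about $1/w_0$ down to the spectral norm. Finally, we arrange the resulting fractional sets in a forest and select a certificate by dynamic programming.

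\subsection{Related Work}

The model and both tightness conditions are from~\cite{BKK20}. In~\cite{BKK22} the same authors give a polynomial time algorithm based on rounding a semidefinite program, which allows weak separation. As reported in~\cite{DKLP}, it requires separation $\mathrm{poly}(k,\log n)$, with a degree in $k$ that is estimated there to be at least four.

Diakonikolas, Kane, Lee and Pittas~\cite{DKLP} work at weak separation $O(w_0^{-1/2})$, with $w_0$ given. For general weights they find a refinement of the GT. They find $k$ if the weights are nearly equal, or if every subset of $0.8w_0n$ points of a cluster retains a \emph{constant} fraction of its $\sigma$. The latter condition fails for one-dimensional Gaussian clusters of weight much larger than $w_0$. They also show that the milder condition of~\cite{BKK22} does not suffice at their separation. Theorems~\ref{thm:main} and~\ref{thm:lower} locate the separation at which the conditions of~\cite{BKK20} do suffice. An example in~\cite{DKLP} also shows that a single SVD projection, as used in~\cite{BKK20}, can fail under weak separation.

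Several of our tools are borrowed. The filter is the SIFT procedure of Diakonikolas, Kane, Kongsgaard, Li and Tian~\cite{DKKLT}, run without a variance threshold; we include a short analysis. Ky Fan norm programs are used for list-decodable mean estimation by Cherapanamjeri, Mohanty and Yau~\cite{CMY}, and for clustering in~\cite{DKLP}. Alternately solving a convex program and moving its center is an idea of Cheng, Diakonikolas and Ge~\cite{CDG}. Our forest is similar to the robust single linkage tree of Chaudhuri and Dasgupta~\cite{CD}, and dynamic programming over a linkage tree appears in~\cite{ABS}. Lemmas~\ref{lem:overlap} and~\ref{lem:sample} adapt arguments from~\cite{BKK20}.

\subsection{Preliminaries}\label{sec:prel}

We assume $n\ge2$ and set $m_0=\sqrt n\log n/100$. Running times count arithmetic operations on real numbers and eigendecompositions. The conditions on the GT are as follows.

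\medskip\noindent
\textbf{Minimum Cluster Weight Condition:} $|C_i|\ge w_0n\ge100m_0$ for all $i$. In particular $k\le1/w_0$.

\smallskip\noindent
\textbf{Separation Condition:} $|\mu_i-\mu_j|>\gamma(\sigma_i+\sigma_j)$ for all $i\ne j$, where $\gamma=Kf(w_0)$. The inequality is strict in order to exclude two clusters concentrated at the same point.

\smallskip\noindent
\textbf{No Tight Sub-cluster Condition (NTSC):} For each cluster $C$, each $T\subseteq C$ with $|T|\ge m_0$, and each unit vector $v$,
\[
\sigma_v(T)^2\ge\frac{|T|^2}{125\,|C|^2}\,\sigma_v(C)^2 .
\]
\textbf{Weak No Tight Sub-cluster Condition (weak-NTSC):} The same, with $\sigma$ in place of $\sigma_v$. Taking $v$ with $\sigma_v(C)=\sigma(C)$ shows that \ntsc{} implies \wntsc.

\medskip
Put $g(u)=10^6f(u)$ and $\eps=10^{-11}$. Both choices of $f$ are decreasing and satisfy $f(u/2)\le3f(u)$. Since $u^{1/3}\ln(e/u)\le2$ on $(0,1]$, both also satisfy $f(u)^2\ge u^{-5/3}/2$. Hence
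\begin{equation}\label{eq:small}
g(u)^{-2}\le\eps u^{5/3},\qquad \gamma^{-2}\le\eps w_0^{5/3}.
\end{equation}

A \emph{weighting} is a function $y:P\to[0,1]$. We write $y(S)=\sum_{x\in S}y(x)$, call $|y|=y(P)$ the \emph{mass} of $y$, and let $\mu(y)$ be the weighted mean. For $c\in\R^d$ let $M(y,c)=\sum_xy(x)(x-c)(x-c)^{\top}$. Then
\begin{equation}\label{eq:shift}
M(y,c)=M(y,\mu(y))+|y|\,(\mu(y)-c)(\mu(y)-c)^\top .
\end{equation}
A \emph{piece} is a triple $(y,c,s)$ with $|y|>0$, $s\ge0$ and $M(y,c)\preceq|y|s^2I$. We call $c$ its center and $s$ its scale. By~\eqref{eq:shift}, $|\mu(y)-c|\le s$. Each cluster gives a piece $(\one_{C_i},\mu_i,\sigma_i)$.

\begin{definition}\label{def:cert}
Let $50m_0/n\le u\le1$. A \emph{$u$-certificate} of size $m$ is a family of pieces $(y_a,c_a,s_a)$, $a=1,\dots,m$, such that
\[
|y_a|\ge un,\qquad\sum_a|y_a|=n,\qquad|c_a-c_b|>g(u)\max(s_a,s_b)\quad(a\ne b).
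\]
A \emph{certificate} is a $u$-certificate for some such $u$. The pieces are allowed to overlap.
\end{definition}

The next two lemmas are proved in the appendix. The first says that distant pieces have little in common. The second extends the tightness conditions to weightings.

\begin{lemma}\label{lem:overlap}
If $(y,c,s)$ and $(y',c',s')$ are pieces, then
$|\min(y,y')|\cdot|c-c'|^2\le2\left(|y|s^2+|y'|s'^2\right)$.
\end{lemma}

\begin{lemma}\label{lem:frac}
Let $q$ be a weighting supported on a cluster $C$, with $|q|\ge2m_0$, and let $s\ge0$.
\begin{itemize}
\item[(a)] Under \wntsc, if $(q,c,s)$ is a piece, then $\sigma(C)\le60s|C|/|q|$.
\item[(b)] Under \ntsc, if $\sum_xq(x)(v\cdot x-t)^2\le|q|s^2$ for a unit vector $v$ and a real $t$, then $\sigma_v(C)\le60s|C|/|q|$.
\end{itemize}
\end{lemma}

Section~\ref{sec:cert} proves Theorem~\ref{thm:def}, and Section~\ref{sec:alg} proves Theorem~\ref{thm:main}. In these two sections the GT is $f$-admissible. Section~\ref{sec:stoch} treats sampled data, and Section~\ref{sec:ex} gives the examples which prove Theorem~\ref{thm:lower}.

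\section{A Certificate for Identifying $k$}\label{sec:cert}

The GT is itself a $w_0$-certificate of size $k$. Theorem~\ref{thm:def} therefore follows from the next result. For a certificate of size at least two, let $\Delta_a=\min_{b\ne a}|c_a-c_b|$.

\begin{theorem}\label{thm:sound}
If a $u$-certificate has size $m\ge\max(k,2)$, then $m=k$ and, after relabeling, $|c_a-\mu_a|\le\Delta_a/4$ for all $a$.
\end{theorem}

Fix such a certificate and write $g=g(u)$. Note that $k\le m\le1/u$ and $\Delta_b>gs_b$ for all $b$. The closed balls of radius $\Delta_b/4$ around the centers $c_b$ are disjoint, so it suffices to show that each contains a cluster mean. Suppose, for a contradiction, that there is an index $a$ with
\begin{equation}\label{eq:stray}
\rho_j:=|c_a-\mu_j|>\Delta_a/4\qquad\text{for all } j.
\end{equation}
We will find a cluster which the certificate breaks into many small parts. We first make the pieces disjoint.

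\begin{claim}\label{cl:disj}
There are weightings $z_b\le y_b$ with disjoint supports such that $n-\sum_b|z_b|\le2\eps u^{2/3}n$.
\end{claim}
\begin{proof}
At each point $x$, keep one largest value among the $y_b(x)$ and set the others to zero. The mass lost is at most $\sum_{b<b'}|\min(y_b,y_{b'})|$. By Lemma~\ref{lem:overlap} this is at most $\sum_{b<b'}2(|y_b|+|y_{b'}|)/g^2\le2mn/g^2$. Now use $m\le1/u$ and~\eqref{eq:small}.
\end{proof}

\begin{claim}\label{cl:heavy}
There is a cluster $C_i$ with $|C_i|\ge u^{2/3}n$ and $\rho_i\le3\sigma_i/\sqrt u$.
\end{claim}
\begin{proof}
Let $h=|y_a|\ge un$. Since $\rho_j>gs_a/4$, Lemma~\ref{lem:overlap} gives
\begin{equation}\label{eq:tj}
y_a(C_j)\le\frac{2|C_j|\sigma_j^2}{\rho_j^2}+\frac{32h}{g^2}.
\end{equation}
As $k\le1/u$, the second terms add up to at most $32\eps h$.

Suppose first that $w_0\ge u^{2/3}$, so that every cluster has the required size. Summing~\eqref{eq:tj} gives $h/2\le2n\max_j\sigma_j^2/\rho_j^2$. So $\rho_i\le2\sigma_i/\sqrt u$ for some $i$.

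Suppose now that $w_0<u^{2/3}$. Then $\gamma^{-2}\le\eps u^{10/9}\le\eps u$. Let $i$ minimize $\rho_i$. For $j\ne i$ we have $\rho_j\ge|\mu_i-\mu_j|/2\ge\gamma\sigma_j/2$, and so
\[
\sum_{j\ne i}y_a(C_j)\le8n/\gamma^2+32\eps h\le40\eps h .
\]
Thus $y_a(C_i)\ge h/2$. Now~\eqref{eq:tj} gives $h/4\le2|C_i|\sigma_i^2/\rho_i^2$, whence
$\rho_i\le3\sigma_i\sqrt{|C_i|/h}\le3\sigma_i/\sqrt u$.

It remains to bound $|C_i|$ in this case. The restriction of $y_a$ to $C_i$ is a piece with center $c_a$ and scale $2s_a$. Lemma~\ref{lem:frac}(a) gives $\sigma_i\le240s_a|C_i|/h$, and therefore $\rho_i\le720s_a(|C_i|/h)^{3/2}$. If $|C_i|<u^{2/3}n$, this is at most $720s_a/\sqrt u\le gs_a/4$, contradicting~\eqref{eq:stray}.
\end{proof}

Fix this cluster $C_i$. Since $\rho_i>0$, we have $\sigma_i>0$.

\begin{lemma}\label{lem:parts}
There are a set $\cG$ of indices and weightings $q_b$, $b\in\cG$, with disjoint supports inside $C_i$, such that each $(q_b,c_b,3s_b)$ is a piece of mass at least $2m_0$, and the numbers $p_b=|q_b|/|C_i|$ satisfy
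\[
\sum_{b\in\cG}p_b\ge\frac12,\qquad\frac u8\le p_b\le\frac{2160}{g\sqrt u}.
\]
\end{lemma}
\begin{proof}
Let $R=\sigma_i/\sqrt u$. Call $b$ \emph{wide} if $\Delta_b>12R$, and \emph{narrow} otherwise. The index $a$ is narrow, because $\Delta_a<4\rho_i\le12R$. For a wide $b$ we therefore have
\[
|c_b-\mu_i|\ge|c_b-c_a|-\rho_i\ge\Delta_b-3R\ge\tfrac34\Delta_b\ge9R .
\]
Lemma~\ref{lem:overlap} gives $y_b(C_i)\le\frac2{81}u|C_i|+4|y_b|/g^2$. Since $m\le1/u$ and $n/g^2\le\eps|C_i|$,
\begin{equation}\label{eq:wide}
\sum_{b\text{ wide}}z_b(C_i)\le\left(\tfrac2{81}+4\eps\right)|C_i| .
\end{equation}

A narrow $b$ satisfies
\begin{equation}\label{eq:narrow}
s_b\le\frac{12\sigma_i}{g\sqrt u}\le\sigma_i .
\end{equation}
Let $B_j$ be the set of narrow $b$ for which $\mu_j$ is the cluster mean nearest to $c_b$, with ties broken arbitrarily. Let $Y_j=\sum_{b\in B_j}|y_b|$. Consider indices $j\ne l$, one of which is $i$, and let $v$ be the unit vector along $\mu_l-\mu_j$. For $b\in B_j$ we have $v\cdot(\mu_l-c_b)\ge|\mu_l-\mu_j|/2$. So for every $x$,
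\[
|\mu_l-\mu_j|^2\le8\,(v\cdot(x-\mu_l))^2+8\,(v\cdot(x-c_b))^2 .
\]
Multiply by $z_b(x)$ and sum over $x\in C_l$ and $b\in B_j$. Using $\sum_bz_b\le1$, \eqref{eq:narrow} and $|\mu_l-\mu_j|>\gamma\max(\sigma_l,\sigma_i)$, we obtain
\begin{equation}\label{eq:cross}
\sum_{b\in B_j}z_b(C_l)\le\frac{8(|C_l|+Y_j)}{\gamma^2}.
\end{equation}

We use~\eqref{eq:cross} twice, recalling that $k\le1/w_0$, $n\le|C_i|/w_0$ and $1/(w_0\gamma^2)\le\eps$. First take $l=i$ and sum over $j\ne i$. The total is at most $16\eps|C_i|$. The mass lost in Claim~\ref{cl:disj} is at most $2\eps|C_i|$. Together with~\eqref{eq:wide}, this gives
\[
\sum_{b\in B_i}z_b(C_i)\ge\left(1-\tfrac2{81}-22\eps\right)|C_i|\ge\tfrac34|C_i| .
\]
Next take $j=i$ and sum over $l\ne i$. This gives $Y_i\le2\eps|C_i|+|C_i|+8\eps(|C_i|+Y_i)$, so $Y_i\le2|C_i|$.

Let $\cG=\{b\in B_i:z_b(C_i)\ge|y_b|/8\}$, and let $q_b$ be the restriction of $z_b$ to $C_i$. The indices in $B_i\setminus\cG$ carry at most $Y_i/8\le|C_i|/4$ of the mass of $C_i$, so $\sum_{b\in\cG}p_b\ge1/2$. For $b\in\cG$ we have $|q_b|\ge un/8\ge2m_0$, hence $p_b\ge u/8$. Also $M(q_b,c_b)\preceq|y_b|s_b^2I\preceq9|q_b|s_b^2I$. Finally, Lemma~\ref{lem:frac}(a) gives $p_b\le180s_b/\sigma_i$, and~\eqref{eq:narrow} yields the upper bound on $p_b$.
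\end{proof}

\paragraph{Case $f=f_1$.} Here Lemma~\ref{lem:parts} gives $u/8\le2160u/10^6$, which is the desired contradiction.

\paragraph{Case $f=f_2$.} Now \ntsc{} holds. By Lemma~\ref{lem:parts} and~\eqref{eq:small},
\begin{equation}\label{eq:pb}
p_b\le u^{1/3}/100\qquad(b\in\cG).
\end{equation}
Let $s$ be a median of the scales $s_b$, $b\in\cG$, weighted by $p_b$. Then $\cG^-=\{b\in\cG:s_b\le s\}$ and $\cG^+=\{b\in\cG:s_b\ge s\}$ each have total $p$-weight at least $1/4$. Put $D=1440s/u$. Let $\Sigma$ be the covariance matrix of $C_i$, with eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$.

\begin{claim}\label{cl:decay}
$\lambda_r\le D^2/r^2$ for $1\le r\le\min(d,1/u)$. In particular $D>0$.
\end{claim}
\begin{proof}
Choose $r$ indices from $\cG^-$, or all of them if there are fewer than $r$. Let $q$ be the sum of their weightings $q_b$. Then $|q|/|C_i|\ge\min(ru/8,1/4)=ru/8$. Requiring $v\cdot c_b$ to be the same for all the chosen $b$ imposes at most $r-1$ homogeneous linear conditions on $v$. So some unit vector $v$ in the span of the top $r$ eigenvectors satisfies them. If $t$ is the common value, then $\sum_xq(x)(v\cdot x-t)^2\le9s^2|q|$. Lemma~\ref{lem:frac}(b) gives $\sqrt{\lambda_r}\le\sigma_v(C_i)\le1440s/(ru)$.
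\end{proof}

For $b\in\cG^+$ let $\nu_b=\mu(q_b)-\mu_i$. Since $|\mu(q_b)-c_b|\le3s_b$, these vectors are pairwise at least $(g-6)s\ge gs/2$ apart. By~\eqref{eq:shift}, the matrix $\Gamma=\sum_{b\in\cG^+}p_b\nu_b\nu_b^\top$ satisfies $\Gamma\preceq\Sigma$. Its rank is at most $\min(d,1/u)$. So its $r$-th eigenvalue is at most $D^2/r^2$ for \emph{every} $r$.

Set $\ell=\lceil\frac16\ln(e/u)\rceil$ and $\delta=4D/\sqrt\ell$. Then $4\delta\le23040\sqrt6\,sf_2(u)\le gs/2$. Use coordinates in an eigenbasis of $\Gamma$, ordered by decreasing eigenvalue, adding zero coordinates if $d<\ell$. For a vector $\xi$ let $Q(\xi)=\sum_r\min(r,\ell)^2\xi_r^2$. Then
\[
\sum_{b\in\cG^+}p_bQ(\nu_b)\le\ell D^2+\ell^2D^2\sum_{r>\ell}r^{-2}\le2\ell D^2=\frac{\ell^2\delta^2}8 .
\]
By Markov's inequality, the $b\in\cG^+$ with $Q(\nu_b)\le\ell^2\delta^2$ have total $p$-weight at least $1/8$. By~\eqref{eq:pb}, there are more than $12u^{-1/3}$ of them.

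For each such $b$, the coordinates of $\nu_b$ after the first $\ell$ form a vector of length at most $\delta$. The projections of these $\nu_b$ to the first $\ell$ coordinates are therefore pairwise at least $2\delta$ apart. They lie in the ellipsoid $E$ with semi-axes $\ell\delta/r$, $r=1,\dots,\ell$, and $E$ contains the ball of radius $\delta$ around the origin. So the open $\delta$-balls around the projections are disjoint and lie in $2E$. Comparing volumes, their number is at most
\[
\frac{(2\ell)^\ell}{\ell!}\le e^{2\ell}\le e^{7/3}u^{-1/3}<12u^{-1/3}.
\]
This contradiction completes the proof of Theorem~\ref{thm:sound}, and of Theorem~\ref{thm:def}. \qed

\section{Polynomial Time Algorithm for Finding $k$}\label{sec:alg}

Section~\ref{sec:known} finds a certificate of size $k$ from a good estimate of $w_0$. That part does not use the tightness conditions. Section~\ref{sec:unknown} removes the need for the estimate.

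\subsection{Algorithm with an estimate of $w_0$}\label{sec:known}

Figure~\ref{fig:alg} describes the procedure \textbf{Certify}$(P,u)$, where $1/u$ is a power of two. For a positive semidefinite matrix $M$, the Ky Fan norm $\|M\|_{(r)}$ is the sum of its $r$ largest eigenvalues. We add zero coordinates if necessary, so that $d\ge32/u$.

\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{0.94\textwidth}
\textbf{Step 1 (Filter).} Set $r=4/u$, $y=\one_P$ and $L=\emptyset$. While $y\ne0$:
\begin{enumerate}
\item Let $\nu=\mu(y)$. Let $\lambda_1\ge\dots\ge\lambda_r$ be the top eigenvalues of $M(y,\nu)$, with orthonormal eigenvectors $v_1,\dots,v_r$.
\item Add to $L$ the projections of all points of $P$ on $\nu+\mathrm{span}(v_1,\dots,v_r)$. If $\lambda_r=0$, go to Step~2.
\item Let $\tau_x=\sum_{j\le r}(v_j\cdot(x-\nu))^2/\lambda_j$, and let $\tau^*$ be the maximum of $\tau_x$ over the support of $y$. Replace each $y(x)$ by $y(x)(1-\tau_x/\tau^*)$.
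\end{enumerate}
\textbf{Step 2 (Refine).} For each starting center $c\in L$ and each integer $h\in[un,n]$, do the following for $r=32/u,16/u,\dots,2,1$:
\begin{enumerate}
\item Find a weighting $y$ of mass $h$ which minimizes $\|M(y,c)\|_{(r)}$ to within a factor $2$.
\item If $r>1$, replace $c$ by $\mu(y)$. If $r=1$, record the piece $(y,c,\sqrt{\|M(y,c)\|/h})$.
\end{enumerate}
\textbf{Step 3 (Select).}
\begin{enumerate}
\item Number the recorded pieces so that $s_1\le s_2\le\cdots$. Join $a$ and $b$ by an edge if $|c_a-c_b|\le g(u)\max(s_a,s_b)$.
\item Let $W_t$ be the component of $t$ in the subgraph induced on $\{1,\dots,t\}$.
\item Return a largest set $J$ of pieces such that the $W_t$, $t\in J$, are disjoint and $\sum_{t\in J}|y_t|=n$. If there is no such set, return nothing.
\end{enumerate}
\end{minipage}}
\caption{\textbf{Certify}$(P,u)$.}\label{fig:alg}
\end{figure}

\paragraph{Analysis}
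The first claim holds whether or not $u$ is a good estimate of $w_0$.

\begin{claim}\label{cl:time}
For $50m_0/n\le u\le1$, \textbf{Certify}$(P,u)$ runs in polynomial time, and any family it returns is a $u$-certificate.
\end{claim}
\begin{proof}
Each update in Step 1 shrinks the support of $y$. So $|L|\le n^2$, and at most $n^3$ pieces are recorded. The programs in Step 2 are convex; the appendix shows how to solve them to within a factor $2$.

For $a<b$, the set $W_a$ is connected in the subgraph on $\{1,\dots,b\}$. It is therefore either a proper subset of $W_b$ or disjoint from it. In the second case $a$ and $b$ are not adjacent. This shows that a returned family is a $u$-certificate, and that the sets $W_t$ form a forest under inclusion. To find $J$, compute for each node $t$ and each integer $H\le n$ a largest antichain of total mass $H$ in the subtree of $t$. Such an antichain is either $\{t\}$ or a union of antichains from the subtrees of the children, and the children can be combined one at a time. The roots are combined in the same way.
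\end{proof}

For the rest of this subsection assume $w_0/2<u\le w_0$. Then
\begin{equation}\label{eq:good}
k\le1/u,\qquad\frac1{u\gamma^2}\le2\eps,\qquad g(u)\le\gamma/8 .
\end{equation}

\begin{lemma}\label{lem:filter}
For each $i$ there is a point $c\in L$ with $|c-\mu_i|^2\le32\sigma_i^2/u$.
\end{lemma}
\begin{proof}
Consider a round of Step 1 in which the restriction $q$ of $y$ to $C_i$ is non-zero. Let $\zeta=\mu(q)-\nu$. By~\eqref{eq:shift},
\begin{equation}\label{eq:filter}
M(q,\mu(q))\preceq|C_i|\sigma_i^2I,\qquad|q|\,|\mu(q)-\mu_i|^2\le|C_i|\sigma_i^2,\qquad|q|\,\zeta\zeta^\top\preceq M(y,\nu).
\end{equation}
Suppose that $\lambda_r>4n\sigma_i^2$, and let $H=\sum_{j\le r}v_jv_j^\top/\lambda_j$. Evaluating the last inequality of~\eqref{eq:filter} on the vector $H\zeta$ gives $|q|(\zeta^\top H\zeta)^2\le\zeta^\top H\zeta$. Hence
\[
\sum_{x\in C_i}y(x)\tau_x=\tr\big(HM(q,\mu(q))\big)+|q|\,\zeta^\top H\zeta\le\frac{r|C_i|\sigma_i^2}{\lambda_r}+1 .
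\]
On the other hand $\sum_{x\in P}y(x)\tau_x=r$. So the share of $C_i$ in the mass removed in this round is at most $|C_i|/(4n)+1/r\le|C_i|/(2n)$. As long as all rounds are of this kind, $C_i$ retains mass at least $|C_i|/2$, and the loop continues.

There is thus a first round with $\lambda_r\le4n\sigma_i^2$, and in it $|q|\ge|C_i|/2\ge un/2$. Let $F$ be the affine subspace used in that round. By~\eqref{eq:filter}, $|\mu(q)-\mu_i|^2\le2\sigma_i^2$, and the squared distance from $\mu(q)$ to $F$ is at most $\lambda_r/|q|\le8\sigma_i^2/u$. So the squared distance from $\mu_i$ to $F$ is at most $18\sigma_i^2/u$. By averaging, the projection of some point of $C_i$ on $F$ is within squared distance $r\sigma_i^2=4\sigma_i^2/u$ of the projection of $\mu_i$. The lemma follows from Pythagoras' theorem.
\end{proof}

\begin{lemma}\label{lem:refine}
For each $i$, Step 2 records a piece $(y,c,s)$ with $|y|=|C_i|$, $|c-\mu_i|\le\sigma_i$ and $s\le2\sigma_i$.
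\end{lemma}
\begin{proof}
Start with the center from Lemma~\ref{lem:filter} and with $h=|C_i|$. We show that
\begin{equation}\label{eq:inv}
|c-\mu_i|^2\le r\sigma_i^2
\end{equation}
holds at the start of the iteration with parameter $r$. This is true for $r=32/u$. Whenever it is true, \eqref{eq:shift} gives
\begin{equation}\label{eq:kf}
\|M(\one_{C_i},c)\|_{(r)}\le2rh\sigma_i^2,\qquad\text{and hence}\qquad\|M(y,c)\|_{(r)}\le4rh\sigma_i^2 .
\end{equation}
For $r=1$, \eqref{eq:inv} and~\eqref{eq:kf} prove the lemma. So let $r>1$.

We first bound $\beta=y(P\setminus C_i)$. Let $\Pi$ be the orthogonal projection on the span of the vectors $\mu_j-\mu_i$. It has rank less than $k$, so
\[
\sum_xy(x)|\Pi(x-c)|^2\le\max(1,k/r)\,\|M(y,c)\|_{(r)}\le128h\sigma_i^2/u .
\]
For $j\ne i$ let $v$ be the unit vector along $\mu_j-\mu_i$. By~\eqref{eq:good} and~\eqref{eq:inv}, $v\cdot(\mu_j-c)\ge|\mu_j-\mu_i|/2$. So every $x\in C_j$ satisfies
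\[
1\le\frac{8\,(v\cdot(x-\mu_j))^2+8\,|\Pi(x-c)|^2}{|\mu_j-\mu_i|^2}.
\]
Multiplying by $y(x)$ and summing over $j\ne i$ and $x\in C_j$ gives
\[
\beta\le\frac{8n}{\gamma^2}+\frac{1024h}{u\gamma^2}\le2064\,\eps h\le\frac h{32}.
\]
Now
\[
h\,(\mu(y)-\mu_i)=\sum_{x\notin C_i}y(x)(x-c)-\sum_{x\in C_i}(1-y(x))(x-c),
\]
and the coefficients in each sum add up to $\beta$. By~\eqref{eq:kf} and the Cauchy--Schwarz inequality in each direction, each sum has length at most $\sqrt{4\beta rh}\,\sigma_i$. Thus $|\mu(y)-\mu_i|^2\le16\beta r\sigma_i^2/h\le r\sigma_i^2/2$, which is~\eqref{eq:inv} for the next iteration.
\end{proof}

Let $t_i$ be the number which Step 3 gives to the piece from Lemma~\ref{lem:refine}.

\begin{lemma}\label{lem:select}
The sets $W_{t_1},\dots,W_{t_k}$ are disjoint. Hence \textbf{Certify}$(P,u)$ returns a certificate of size at least $k$.
\end{lemma}
\begin{proof}
Fix $i$. We claim that no recorded piece $(y,c,s)$ with $s\le2\sigma_i$ has
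\[
\gamma\sigma_i/4<|c-\mu_i|\le\gamma\sigma_i/2 .
\]
By separation, such a piece would have $|c-\mu_l|>\gamma\max(\sigma_i,\sigma_l)/4$ for every $l$, including $l=i$. Lemma~\ref{lem:overlap} would then give $y(C_l)\le32(|C_l|+4|y|)/\gamma^2$. Summing over $l$ gives $|y|\le160|y|/(u\gamma^2)$, contradicting~\eqref{eq:good}.

Every piece in $W_{t_i}$ has scale at most $2\sigma_i$. So adjacent centers in $W_{t_i}$ are at most $2g(u)\sigma_i\le\gamma\sigma_i/4$ apart, and no path from $t_i$ within $W_{t_i}$ can cross the empty annulus. All centers in $W_{t_i}$ are therefore within $\gamma\sigma_i/4$ of $\mu_i$. For $j\ne i$ we have $|c_{t_j}-\mu_i|\ge|\mu_j-\mu_i|-\sigma_j>\gamma\sigma_i$, so $t_j\notin W_{t_i}$. Any two of the sets $W_t$ are nested or disjoint, so the first assertion follows. The second holds because $\sum_i|y_{t_i}|=\sum_i|C_i|=n$.
\end{proof}

\subsection{Algorithm without an estimate of $w_0$}\label{sec:unknown}

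Run \textbf{Certify}$(P,u)$ for every $u\in\{1,\frac12,\frac14,\dots\}$ with $un\ge50m_0$. Keep a largest certificate among those returned. Output its size, together with the partition $V_1,V_2,\dots$ which assigns each point to a nearest center of this certificate.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The running time is polynomial by Claim~\ref{cl:time}. Since $w_0n\ge100m_0$, one of the values tried lies in $(w_0/2,w_0]$. By Lemma~\ref{lem:select} the output is at least $k$, and by Theorem~\ref{thm:def} it is at most $k$.

If $k=1$ the partition is exact. Otherwise, label the centers as in Theorem~\ref{thm:sound}. For $i\ne j$, both $|c_i-\mu_i|$ and $|c_j-\mu_j|$ are at most $|c_i-c_j|/4$. Let $v$ be the unit vector along $c_j-c_i$. A point $x\in C_i\cap V_j$ satisfies
\[
v\cdot(x-\mu_i)\ge|c_i-c_j|/4\ge|\mu_i-\mu_j|/6>\gamma\sigma_i/6 .
\]
By Chebyshev's inequality, $|C_i\cap V_j|\le36|C_i|/\gamma^2$. Therefore $|V_i\triangle C_i|\le36(k|C_i|+n)/\gamma^2\le72|C_i|/(w_0\gamma^2)$.
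\end{proof}

\section{Application to Stochastic Models}\label{sec:stoch}

Let $F$ be a density on $\R^d$ with finite second moments, and define $\mu(F)$, $\sigma_v(F)$ and $\sigma(F)$ as for finite sets. Call $F$ \emph{anti-concentrated} if its marginal along each unit vector $v$ has density at most $3/\sigma_v(F)$. Every Gaussian density is anti-concentrated. We state the next lemma for samples stratified by component, which is the form needed in Section~\ref{sec:ex}.

\begin{lemma}\label{lem:sample}
Fix densities $F_1,\dots,F_N$ on $\R^d$ whose average $F$ is anti-concentrated. Let $C$ consist of $h$ independent samples from each $F_j$, where $Nh\le n$. Then the cluster $C$ satisfies \ntsc{} with probability tending to $1$ as $h\to\infty$.
\end{lemma}
\begin{proof}
Slabs in $\R^d$ have finite VC dimension. By the Vapnik--Chervonenkis theorem~\cite{VC}, with probability tending to $1$, the number of the $h$ samples from $F_j$ in a slab $S$ is $hF_j(S)+O(\sqrt{h\log h})$, uniformly in $S$. So every slab $S$ contains at most $|C|F(S)+o(m_0)$ points of $C$.

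Let $T\subseteq C$ with $|T|\ge m_0$, let $v$ be a unit vector, and put $\rho_0=\sigma_v(F)|T|/(6|C|)$. The fraction of points $x\in T$ with $|v\cdot(x-\mu(T))|\le\rho$ is at most $\rho/\rho_0+o(1)$, uniformly in $T$, $v$ and $\rho$. Hence
\[
\sigma_v(T)^2\ge\int_0^{\rho_0}2\rho\Big(1-\frac\rho{\rho_0}-o(1)\Big)\,d\rho=\Big(\frac1{108}-o(1)\Big)\frac{|T|^2}{|C|^2}\,\sigma_v(F)^2 .
\]
The covariance matrix of $C$ converges in probability to that of $F$, which is non-singular. So $\sigma_v(C)/\sigma_v(F)\to1$ uniformly in $v$, and the lemma follows because $108<125$.
\end{proof}

\begin{corollary}
Fix a mixture of $k$ anti-concentrated densities $F_i$ with minimum weight $w$, such that $|\mu(F_i)-\mu(F_j)|>Kf_2(w)(\sigma(F_i)+\sigma(F_j))$ for $i\ne j$. Given $n$ independent samples, the algorithm for $f_2$ outputs $k$ with probability tending to $1$ as $n\to\infty$.
\end{corollary}
\begin{proof}
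Condition on the cluster sizes and apply Lemma~\ref{lem:sample} with $N=1$ to each component. The weight and separation conditions follow from the law of large numbers.
\end{proof}

\section{Counter-Examples}\label{sec:ex}

We now prove Theorem~\ref{thm:lower}. In both cases we construct, for all large $h$, blocks $X_1,\dots,X_N$ of $h$ points each with the following properties, where $n=(N+1)h$.
\begin{itemize}
\item[(i)] Each block, and also the union $U=X_1\cup\dots\cup X_N$, satisfies the tightness condition.
\item[(ii)] The block means are more than $2\gamma\max_j\sigma(X_j)$ apart.
\end{itemize}
Let $X_0$ be a sufficiently distant translate of $X_1$. Then $\{X_0,U\}$ and $\{X_0,X_1,\dots,X_N\}$ are the two required partitions.

\begin{proof}[Proof of Theorem~\ref{thm:lower}(a)]
Let $N\ge2$, let $e_0,\dots,e_N$ be orthonormal, and take $h$ so large that $m_0>1$. Put
\[
X_j=\{\,te_0+N^{3/2}h\,e_j:\ t\in\mathbb Z,\ (j-1)h<t\le jh\,\}.
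\]
The points of $U$ have distinct integer $e_0$-coordinates. So every $T\subseteq U$ with $|T|\ge2$ has $\sigma(T)^2\ge(|T|^2-1)/12\ge|T|^2/16$. On the other hand, $\sigma(X_j)\le h/\sqrt{12}$ and
\[
\sigma(U)\le\frac{Nh}{\sqrt{12}}+\frac{N^{3/2}h}{\sqrt N}\le2|U| .
\]
Since $1/16>4/125$, property (i) holds. The block means are at least $\sqrt2N^{3/2}h\ge\sqrt{24}\,N^{3/2}\sigma(X_j)$ apart. As $\sqrt{24}\,N^{3/2}>2(N+1)^{3/2}$, property (ii) holds too.
\end{proof}

For part (b) we need narrow, well-separated Gaussians whose mixture is spread out along every line.

\begin{lemma}\label{lem:centers}
Let $N$ be large, $d=\lceil48\ln N\rceil$ and $s=30d\ln N/N$. There are points $z_1,\dots,z_N\in\R^d$, pairwise at least $\sqrt d$ apart, such that $F=\frac1N\sum_j\mathcal N(z_j,s^2I)$ is anti-concentrated.
\end{lemma}
\begin{proof}
Take the $z_j$ to be independent standard Gaussian vectors. The tail bound $\Pr[\chi^2_d\le d/2]\le e^{-d/16}\le N^{-3}$ shows that all distances are at least $\sqrt d$ with probability $1-o(1)$. Also $\mathbb E\|\frac1N\sum_jz_jz_j^\top-I\|_F^2=(d^2+d)/N=o(1)$. So with probability $1-o(1)$ we have $\frac1N\sum_jz_jz_j^\top\preceq2I$. In that case $|z_j|\le\sqrt{2N}\le N-1$ for all $j$, and $\sigma_v(F)^2\le2+s^2\le9/4$ for all $v$. It remains to show that all marginal densities are at most $2$.

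Let $\varphi$ be the standard normal density. The marginal of $F$ along $v$ has density
\[
\psi(v,t)=\frac1{Ns}\sum_{j=1}^N\varphi\Big(\frac{t-v\cdot z_j}s\Big).
\]
For fixed $v$ and $t$, the terms of the sum are independent, lie in $[0,1]$, and have mean at most $0.4s$. The exponential moment bound gives
\[
\Pr[\psi(v,t)\ge1]\le\exp\big(-Ns+0.4(e-1)Ns\big)\le e^{-0.3Ns}=N^{-9d}.
\]
Take $N^{-4}$-nets of the unit sphere and of $[-N,N]$, giving at most $N^{6d}$ pairs $(v,t)$. With probability $1-o(1)$, we have $\psi<1$ on all these pairs. For $|t|\le N$, moving $(v,t)$ to a nearest pair changes $\psi$ by at most $s^{-2}(N^{-4}+N^{-3})\le1$, since $|\varphi'|\le1$. For $|t|>N$ we have $\psi(v,t)\le\varphi(1/s)/s\le1$. So $\psi\le2$ everywhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(b)]
Fix points $z_j$ as in Lemma~\ref{lem:centers}, and let $X_j$ consist of $h$ independent samples from $\mathcal N(z_j,s^2I)$. By Lemma~\ref{lem:sample}, property (i) holds with probability tending to $1$ as $h\to\infty$. Moreover $\mu(X_j)\to z_j$ and $\sigma(X_j)\to s$ in probability. For large $N$,
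\[
\frac{\sqrt d}s=\frac N{30\sqrt d\,\ln N}\ge\frac N{210\ln^{3/2}N}>2\gamma ,
\]
so property (ii) also holds with probability tending to $1$.
\end{proof}

\noindent\textbf{Remark.} The factor $\log(1/w_0)$ between our two bounds under \ntsc{} is the factor $\ln N$ in the choice of $s$, which pays for the union bound over directions. If Lemma~\ref{lem:centers} held with $s=O(d/N)$, then $f_2$ would be optimal up to a constant. We do not know whether it does.

\section*{Appendix}

\subsection*{Deferred proofs from Section~\ref{sec:prel}}

\begin{proof}[Proof of Lemma~\ref{lem:overlap}]
We may assume $c\ne c'$. Let $v$ be the unit vector along $c-c'$. Every $x$ satisfies $|c-c'|^2\le2(v\cdot(x-c))^2+2(v\cdot(x-c'))^2$. Multiply by $\min(y(x),y'(x))$ and sum over $x$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:frac}]
For (a) we may assume $\sigma(C)>0$. For $0<\theta\le1$ let $T_\theta=\{x:q(x)\ge\theta\}$. Suppose that $|T_\theta|\ge m_0$. Since $\theta\one_{T_\theta}\le q$, we have $\theta|T_\theta|\sigma(T_\theta)^2\le|q|s^2$. Combined with \wntsc, this gives
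\[
\theta|T_\theta|^3\le Z:=\frac{125\,|C|^2|q|s^2}{\sigma(C)^2}.
\]
So $|T_\theta|\le m_0+(Z/\theta)^{1/3}$ for every $\theta$, and
\[
|q|=\int_0^1|T_\theta|\,d\theta\le m_0+\tfrac32Z^{1/3}.
\]
As $m_0\le|q|/2$, we get $|q|^3\le27Z$. This says $|q|^2\sigma(C)^2\le3375\,|C|^2s^2$, and $3375<60^2$. Part (b) is part (a) applied to the multiset of numbers $v\cdot x$, $x\in C$.
\end{proof}

\subsection*{Deferred proof from Section~\ref{sec:alg}}

We show that the program in Step 2 can be solved to within a factor $2$ in polynomial time, whatever the scale of the data. Let $\Lambda$ be the sum of the $h$ smallest values of $|x-c|^2$, $x\in P$. This is the minimum of $\tr M(y,c)$ over weightings of mass $h$, so the optimum of the program lies in $[\Lambda/d,\Lambda]$. If $\Lambda=0$, the $h$ points nearest to $c$ are optimal.

Otherwise, every optimal $y$ satisfies $y(x)|x-c|^2\le\|M(y,c)\|\le\Lambda$. We may therefore substitute $y(x)=b_x\xi_x$, where $b_x=\min(1,\Lambda/|x-c|^2)$ and $\xi\in[0,1]^n$. In the variables $\xi$ the objective is convex and $\Lambda\sqrt n$-Lipschitz, and the feasible set has diameter at most $\sqrt n$. Projected subgradient descent then reaches additive error $\Lambda/d$, which is at most the optimum, in $O(n^2d^2)$ steps. Each step needs one eigendecomposition and one projection on the intersection of a cube with a hyperplane, and the projection can be computed by sorting. \qed

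\end{document}
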